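\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\title{Isolated singularities of $p$-harmonic functions\\ without a sign condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1<p<n$ and let $u$ be $p$-harmonic in $B(0,1)\backslash\{0\}\subset\R^n$. We prove that either the singularity is removable, or $u$ is a multiple of the fundamental solution plus a bounded function, or the maxima of both $u$ and $-u$ on $\partial B(0,r)$ grow at least like
\[
r^{-\beta_*},\qquad \beta_*=\frac{n-p}{p-1}+\min\Big\{1,\frac1{p-1}\Big\}.
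\]
Consequently, very weak solutions in $W^{1,\max\{1,p-1\}}$ have no isolated singular points, and the one-sided bound in Serrin's theorem can be replaced by $|\nabla u|^{p-1}\in L^1$ if and only if $p\ge2$. We also classify the isolated singularities of $\Delta_pu=|u|^{q-1}u$, with no sign or growth assumption, for $q>p-1+p/\beta_*$.
\end{abstract}

\section{Introduction}

Most of what is known about isolated singularities of quasi-linear elliptic equations depends on a sign condition. The model case is
\begin{equation}\label{plap}
\Delta_pu={\rm div}(|\nabla u|^{p-2}\nabla u)=0\quad\text{in }B(0,1)\backslash\{0\}\subset\R^n,\qquad 1<p<n,
\end{equation}
with fundamental solution
\[
G_p(x)=|x|^{-\beta_0},\qquad \beta_0=\frac{n-p}{p-1}.
\]
The basic result is due to Serrin \cite{Serrin65}. We quote it in the sharper form obtained by Kichenassamy and V\'eron \cite{KV}.

\begin{thm}\label{Serrin}
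Let $u$ solve (\ref{plap}), and suppose that $u$ is bounded from above or from below near $0$. Then either $0$ is removable, or $u-\gamma G_p$ is bounded near $0$ for some $\gamma\ne0$. In the second case $\Delta_pu$ is a nonzero multiple of $\delta_0$ in the sense of distributions.
\end{thm}

By \cite{KV}, the one-sided bound may be replaced by $|u|\le CG_p$. These results underlie the classification, by Ma and Zang \cite{MZ}, of the singularities of nonnegative solutions of $0\le-\Delta_pu\le\tau u^{\frac{n(p-1)}{n-p}}$. For the equation $-\Delta_pu=u^q$, the theory of positive solutions has since been carried up to the Sobolev exponent by Xu and Yang \cite{XY1,XY2} and Yang \cite{Yang}. The present paper asks how much of the hypothesis of Theorem \ref{Serrin} is needed.

For $p=2$ the answer comes from spherical harmonics. After $G_2$, the next singularity is the dipole $x_n|x|^{-n}$, which just fails to belong to $W^{1,1}$. For $n=2$, Manfredi \cite{Manfredi} described sign-changing singularities by methods special to the plane. For $p\ne2$ and $n\ge3$ neither tool is available. Homogeneous sign-changing singular solutions exist \cite{PV,LMTW,Tkachev}, but we know of no explicit growth condition weaker than $|u|\le CG_p$ that excludes sign changes.

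The question is tied to the regularity of very weak solutions. The equation $\Delta_pu=0$ makes sense in distributions as soon as $u\in W^{1,\max\{1,p-1\}}_{loc}$. Iwaniec and Sbordone \cite{IS} conjectured that distributional solutions in $W^{1,s}_{loc}$ with $s>\max\{1,p-1\}$ are $p$-harmonic. This is true for $s$ close to $p$ \cite{IS,Lewis}, but Colombo and Tione \cite{CT} disproved it for every $p\ne2$, with solutions that are singular in every ball. For linear equations with measurable coefficients, Serrin's pathological solution \cite{SerrinP} shows that regularity can already fail at a single point. We shall see that this cannot happen for $\Delta_p$.

We write
\[
\underline u(r)=\min_{\partial B(0,r)}u,\qquad \bar u(r)=\max_{\partial B(0,r)}u,
\]
and
\[
\beta_*=\beta_0+\min\Big\{1,\frac1{p-1}\Big\}=
\begin{cases}
\frac{n-1}{p-1},&p\le2,\\[1mm]
\frac{n-p+1}{p-1},&p\ge2.
\end{cases}
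\]
The main result applies to every solution of (\ref{plap}).

\begin{thm}\label{main}
Let $1<p<n$ and let $u$ be $p$-harmonic in $B(0,1)\backslash\{0\}$. Then exactly one of the following holds.
\begin{enumerate}
\item $u$ extends to a $p$-harmonic function in $B(0,1)$;
\item $u-\gamma G_p$ is bounded near $0$ for some $\gamma\ne0$;
\item
\[
\liminf_{r\to0}r^{\beta_*}\bar u(r)>0\qquad\text{and}\qquad\limsup_{r\to0}r^{\beta_*}\underline u(r)<0.
\]
\end{enumerate}
\end{thm}

Thus the conclusion of Theorem \ref{Serrin} holds as soon as $\underline u(r)\ge-o(r^{-\beta_*})$ along one sequence of radii. For $p\ge2$, the growth $|x|^{-\beta_*}$ is exactly the one at which the flux $|\nabla u|^{p-1}$ stops being integrable. This settles the question of Iwaniec and Sbordone at isolated points, including the endpoint exponent.

\begin{thm}\label{veryweak}
Let $1<p<n$ and $s=\max\{1,p-1\}$.
\begin{enumerate}
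\item If $u$ solves (\ref{plap}) and $\nabla u\in L^s$ near $0$, then Item 1 or Item 2 of Theorem \ref{main} holds.
\item Let $u\in W^{1,s}_{loc}(\Omega)$ satisfy $\Delta_pu=0$ in distributions. Then the set of points near which $u$ is not $p$-harmonic has no isolated point. In particular it is empty or uncountable.
\item If $p<2$, there is a solution of (\ref{plap}) with $|\nabla u|^{p-1}\in L^1(B(0,1))$ for which Item 3 of Theorem \ref{main} holds.
\end{enumerate}
\end{thm}

Hence integrability of the flux can replace the one-sided bound in Theorem \ref{Serrin} if and only if $p\ge2$.

\begin{rmk}
Item 3 of Theorem \ref{main} occurs for the $p$-harmonic dipole, which is homogeneous of some degree $-\beta_1$ (see Section \ref{Sec5}). One has
\[
\beta_*\le\beta_1\le\beta_0+\max\Big\{1,\frac1{p-1}\Big\}.
\]
The upper bound is in \cite{LMTW} for $p\ge2$ and in Lemma \ref{dipole} for $p<2$. So $\beta_*$ is optimal for $p=2$. For $p>2$, the gradient of the dipole lies in $L^s_{loc}(\R^n)$ for all $s<\frac{n(p-1)}{n+p-2}$, so $p-1$ is the smallest exponent for which Item 1 of Theorem \ref{veryweak} holds in all dimensions. We do not determine the optimal exponent in Theorem \ref{main} when $p\ne2$. It lies between $\beta_*$ and $\beta_1$.
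\end{rmk}

The proof also applies to the equation with absorption,
\begin{equation}\label{abs}
\Delta_pu=|u|^{q-1}u\quad\text{in }B(0,1)\backslash\{0\}.
\end{equation}
Isolated singularities are removable for $q\ge\frac{n(p-1)}{n-p}$ \cite{VV}. For smaller $q>p-1$, Friedman and V\'eron \cite{FV} classified the singularities of positive solutions. When $p=2$, V\'eron \cite{Veron81} showed that positivity is not needed if $q\ge\frac{n+1}{n-1}$. We obtain a quasi-linear counterpart in every dimension. Set
\[
q_1=p-1+\frac p{\beta_*}=
\begin{cases}
\frac{(p-1)(n+p-1)}{n-1},&p\le2,\\[1mm]
\frac{(p-1)(n+1)}{n-p+1},&p\ge2.
\end{cases}
\]

\begin{thm}\label{absorption}
Let $1<p<n$, $q_1<q<\frac{n(p-1)}{n-p}$ and $\delta=\frac p{q-p+1}$. Let $u\in C^1(B(0,1)\backslash\{0\})$ be a weak solution of (\ref{abs}). Then exactly one of the following holds.
\begin{enumerate}
\item The singularity is removable;
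\item $u(x)/G_p(x)$ has a finite nonzero limit as $x\to0$;
\item $|x|^\delta u(x)$ has a limit as $x\to 0$, equal to $\pm\big(\delta^{p-1}((p-1)\delta-n+p)\big)^{\frac1{q-p+1}}$.
\end{enumerate}
\end{thm}

The proofs are organized as follows.

Section \ref{Sec2} collects standard facts and states the key estimate, Proposition \ref{key}: a solution which is unbounded both above and below must grow like $|x|^{-\beta_*}$. We prove it by two different arguments, depending on $p$.

Section \ref{Sec3} treats $p\le2$ and $2<p\le n-2$. There we show that an explicit weighted product of the positive phase at one point and the negative phase at another has no interior maximum. Working with a product of two phases is in the spirit of Alt, Caffarelli and Friedman \cite{ACF}. Doubling the variables and coupling the two diffusion matrices are known techniques \cite{IL,CIL,PP}, and we claim no novelty for two-point maximum principles as such. The work lies in choosing and verifying a weight adapted to the singular point.

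Section \ref{Sec4} treats the remaining range $\max\{2,n-2\}<p<n$ by Carleman's method \cite{Carleman}, applied to the $(p-1)$-th powers of the two phases. We show that these powers grow at least as fast as a linear theory would predict. The classical Friedland--Hayman inequality \cite{FH} then applies.

Section \ref{Sec5} contains the proofs of Theorems \ref{main} and \ref{veryweak}, and Section \ref{Sec6} that of Theorem \ref{absorption}.

\section{Preliminaries}\label{Sec2}

Throughout the paper,
\[
m=p-1,\qquad\sigma=p-2,\qquad N=n-p .
\]
Thus $N+\sigma=n-2$ and $m\beta_*=N+\min\{m,1\}$. For a unit vector $\nu$ we set $a(\nu)=I+\sigma\,\nu\otimes\nu$, and $|\nu\wedge e|^2=|e|^2-(\nu\cdot e)^2$. The letters $c,C$ denote positive constants which may depend on the solution, but not on the radius $r$.

We use the comparison principle and local boundedness for weak subsolutions \cite{HKM}, Serrin's Harnack inequality \cite{Serrin64}, and the interior gradient estimate of \cite{DiB,Tolksdorf}. We also need the following inequality (see also \cite[Chapter 12]{CS}).

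\begin{thm}[\cite{FH}]\label{FHthm}
Let $w_1,w_2$ be nonnegative Lipschitz functions on $\mathbb S^{n-1}$, neither identically zero, with $w_1w_2=0$. Define $\alpha_i\ge0$ by
\[
\alpha_i(\alpha_i+n-2)=\int_{\mathbb S^{n-1}}|\nabla w_i|^2\Big/\int_{\mathbb S^{n-1}}w_i^2 .
\]
Then $\alpha_1+\alpha_2\ge2$.
\end{thm}

To treat (\ref{plap}) and (\ref{abs}) together, let $u\in C^1(B(0,1)\backslash\{0\})$ be a weak solution of
\begin{equation}\label{general}
\Delta_pu=V(x)|u|^{p-2}u,
\end{equation}
where $V\ge0$ is locally bounded and $V(x)\le C|x|^{-p}$ for $0<|x|\le\frac12$. Put
\[
L=1+\max_{|x|=1/2}|u|,\qquad v_1=(u-L)_+,\qquad v_2=(-u-L)_+,\qquad M(r)=\max_{r\le|x|\le1/2}|u|.
\]
We call $v_1,v_2$ the two phases of $u$. They vanish near $\partial B(0,\frac12)$, and we extend them by zero outside $B(0,\frac12)$.

\begin{prop}\label{key}
If neither $v_1$ nor $v_2$ vanishes identically, then $M(r)\ge cr^{-\beta_*}$ for all small $r$.
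\end{prop}

The proof occupies Sections \ref{Sec3} and \ref{Sec4}. We begin with two lemmas.

\begin{lem}\label{basic}
The phases are weak subsolutions of the $p$-Laplace equation in $\R^n\backslash\{0\}$. Moreover,
\begin{align}
v_i(y)&\le\bar v_i(r)\,(r/|y|)^{\beta_0}&&\text{for }|y|\ge r,\label{decay}\\
|x||\nabla u(x)|&\le CM(|x|/2)&&\text{for }0<|x|\le\tfrac14.\label{grad}
\end{align}
In particular $\bar v_i$ is nonincreasing, and $\bar v_i(r)\to\infty$ as $r\to0$ unless $v_i\equiv0$.
\end{lem}

\begin{proof}
We have $\Delta_pu\ge0$ on $\{u>L\}$ and $\Delta_pu\le0$ on $\{u<-L\}$. Testing with $\varphi\min\{v_i/\varepsilon,1\}$, $\varphi\ge0$, and letting $\varepsilon\to0$ gives the first assertion. Comparison with a multiple of $G_p$ in $\{r<|y|<\frac12\}$ gives (\ref{decay}).

The function $\xi\mapsto u(x+|x|\xi/2)/M(|x|/2)$ is bounded by $1$ in $B(0,1)$, and its $p$-Laplacian is bounded independently of $x$. So (\ref{grad}) follows from the interior gradient estimate.
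\end{proof}

The next lemma is a version of the known fact that weak subsolutions are viscosity subsolutions \cite{JLM}. We include the proof because vanishing gradients must be allowed. The semijets $J^{2,+}$ and $\bar J^{2,+}$ are those of \cite{CIL}.

\begin{lem}\label{jets}
Let $v>0$ be a continuous weak subsolution near $x_0$, and let $W=m\log v$. If $(P,X)\in\bar J^{2,+}W(x_0)$, then there is a unit vector $\nu$ such that
\begin{equation}\label{visc}
\nu\wedge P=0,\qquad\tr(a(\nu)X)+|P|^2\ge0 .
\end{equation}
\end{lem}

\begin{proof}
The conclusion is closed under limits of $(P,X)$, so we may assume $(P,X)\in J^{2,+}W(x_0)$. Suppose that (\ref{visc}) fails for every $\nu$. It then also fails for $X'=X+\varepsilon I$ with $\varepsilon>0$ small, and we may take $X'$ invertible.

Let $\phi$ be the quadratic polynomial with value $W(x_0)$, gradient $P$ and Hessian $X'$ at $x_0$. Then $W<\phi$ and $\nabla\phi\ne0$ in a punctured neighborhood of $x_0$. There $\psi=e^{\phi/m}$ satisfies
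\begin{equation}\label{logform}
\Delta_p\psi=m^{-m}e^\phi|\nabla\phi|^\sigma\Big(\tr\Big(a\Big(\frac{\nabla\phi}{|\nabla\phi|}\Big)D^2\phi\Big)+|\nabla\phi|^2\Big),
\end{equation}
which is negative close to $x_0$. Since $|\nabla\psi|^{p-2}\nabla\psi$ is continuous, $\psi$ is a weak supersolution in a small ball centered at $x_0$. On the boundary of this ball $v\le\psi-\eta$ for some $\eta>0$. The comparison principle now contradicts $v(x_0)=\psi(x_0)$.
\end{proof}

\section{A two-point maximum principle when $p\le2$ or $p\le n-2$}\label{Sec3}

In this section we assume one of the following:
\begin{equation}\label{range}
\text{(A)}\quad1<p\le2,\ \ 0<k<2m;\qquad\qquad\text{(B)}\quad2<p\le n-2,\ \ k=2.
\end{equation}
We set $\ell=N+k$ and $\kappa=N/\ell\in(0,1)$, and define
\[
\mathcal Q(x,y)=\frac{v_1(x)^m\,v_2(y)^m\,|x|^\ell|y|^\ell}{|x-y|^k}.
\]

\begin{lem}\label{nomax}
Under (\ref{range}), $\mathcal Q$ has no positive local maximum at a point $(x,y)$ with $x\ne y$ and $x,y\ne0$.
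\end{lem}

\begin{proof}
Suppose that $(x,y)$ is such a point. With $W_i=m\log v_i$ and
\[
\Xi(x,y)=k\log|x-y|-\ell\log|x|-\ell\log|y|,
\]
the function $W_1(x)+W_2(y)-\Xi(x,y)$ has a local maximum there. Write
\[
d=|x-y|,\qquad e=\frac{x-y}d,\qquad R=I-2e\otimes e,\qquad\lambda=\frac{|x|}{|y|},
\]
\[
P_1=\nabla_x\Xi=\frac kde-\frac{\ell x}{|x|^2},\qquad P_2=\nabla_y\Xi=-\frac kde-\frac{\ell y}{|y|^2}.
\]

\emph{Step 1: the inequality at the maximum.}
By \cite[Theorem 3.2]{CIL}, for every $\eta>0$ there are symmetric matrices $X_1,X_2$ with $(P_1,X_1)\in\bar J^{2,+}W_1(x)$, $(P_2,X_2)\in\bar J^{2,+}W_2(y)$ and
\[
\begin{pmatrix}X_1&0\\0&X_2\end{pmatrix}\le D^2\Xi+\eta(D^2\Xi)^2 .
\]
Let $\nu_1,\nu_2$ be given by Lemma \ref{jets}, and let $a_i=a(\nu_i)$. For $s,t\ge0$ and an orthogonal matrix $O$, evaluate this inequality on the vectors $(s\,a_1^{1/2}e_j,\;t\,a_2^{1/2}Oe_j)$, where $e_1,\dots,e_n$ is the standard basis, and sum over $j$. Then let $\eta\to0$ along a sequence for which $\nu_1,\nu_2$ converge. Since $\Xi_{xy}=-kd^{-2}R$, we get
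\begin{equation}\label{coupling}
s^2A_1+t^2A_2\ge2st\,\frac k{d^2}\,\tr\big(a_1^{1/2}Ra_2^{1/2}O\big),
\end{equation}
where
\[
A_1=\tr(a_1\Xi_{xx})+|P_1|^2,\qquad A_2=\tr(a_2\Xi_{yy})+|P_2|^2 .
\]

Changing the sign of $\nu_2$ if necessary, assume that $\tau:=\nu_1\cdot R\nu_2\in[0,1]$. The maximum over $O$ of the trace in (\ref{coupling}) is the sum of the singular values of $a(\nu_1)^{1/2}a(R\nu_2)^{1/2}$. This matrix is the identity on the orthogonal complement of a plane containing $\nu_1$ and $R\nu_2$. On that plane, its two singular values have product $m$ and sum of squares $2+2\sigma+\sigma^2\tau^2$. Hence (\ref{coupling}) gives
\begin{equation}\label{AA}
A_1,A_2\ge0,\qquad A_1A_2\ge\frac{k^2}{d^4}(n-2+T)^2,\qquad T:=\sqrt{4m+\sigma^2\tau^2}.
\end{equation}

\emph{Step 2: computation of $A_1$ and $A_2$.}
For unit vectors $\nu,\zeta$,
\begin{equation}\label{trace}
\tr\big(a(\nu)(I-2\zeta\otimes\zeta)\big)=N+2\sigma|\nu\wedge\zeta|^2 .
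\end{equation}
Let $\hat x=x/|x|$. We have $\Xi_{xx}=kd^{-2}R-\ell|x|^{-2}(I-2\hat x\otimes\hat x)$. The relation $\nu_1\wedge P_1=0$ reads $\frac\ell{|x|}\nu_1\wedge\hat x=\frac kd\nu_1\wedge e$. Therefore
\[
\tr(a_1\Xi_{xx})=\frac{kN}{d^2}-\frac{\ell N}{|x|^2}+\frac{2\sigma k\kappa}{d^2}|\nu_1\wedge e|^2 .
\]
From $2x\cdot(x-y)=d^2+|x|^2-|y|^2$ we obtain
\[
|P_1|^2=-\frac{kN}{d^2}+\frac{\ell N}{|x|^2}+\frac{k\ell}{d^2\lambda^2}.
\]
Adding these, and arguing in the same way at $y$,
\begin{equation}\label{Ai}
A_1=\frac k{d^2}\big(\ell\lambda^{-2}+2\sigma\kappa|\nu_1\wedge e|^2\big),\qquad
A_2=\frac k{d^2}\big(\ell\lambda^{2}+2\sigma\kappa|R\nu_2\wedge e|^2\big).
\end{equation}

\emph{Step 3: reduction to two angles.}
The vector
\[
f=\frac{|x|^2e-d\,x}{|x||y|}
\]
has length one, and $R(|y|^2e+d\,y)=-|x||y|f$. It follows that
\[
P_1=\frac\ell d(\lambda^{-1}f-\kappa e),\qquad RP_2=\frac\ell d(\lambda f-\kappa e).
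\]
The vectors $e,f,\nu_1,R\nu_2$ lie in one plane. This is clear if $f\ne\pm e$. If $f=\pm e$, then $P_1,P_2$ cannot both vanish, because $\kappa<1$, so one of $\nu_1,R\nu_2$ equals $\pm e$.

In this plane let $\theta_1,\theta_2$ be the oriented angles from $f$ to $\nu_1$ and $R\nu_2$, and let $\omega_1,\omega_2$ be the corresponding angles from $e$. Since $\nu_i\wedge P_i=0$,
\[
\sin\theta_1=\kappa\lambda\sin\omega_1,\qquad\sin\theta_2=\kappa\lambda^{-1}\sin\omega_2,\qquad\tau=\cos(\theta_1-\theta_2)=\cos(\omega_1-\omega_2).
\]
By (\ref{AA}) and (\ref{Ai}), the numbers $F_i=\ell+\frac{2\sigma}\kappa\sin^2\theta_i$ satisfy
\begin{equation}\label{FF}
F_1,F_2\ge0,\qquad F_1F_2\ge(n-2+T)^2 .
\end{equation}

Put $\Pi=\sin\theta_1\sin\theta_2$ and $\Sigma=\sin^2\theta_1+\sin^2\theta_2$. Then
\[
2\Pi=\kappa^2\big(\tau-\cos(\omega_1+\omega_2)\big),\qquad\Sigma=1-\tau\cos(\theta_1+\theta_2)=1-\tau^2+2\tau\Pi,
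\]
and hence
\begin{equation}\label{angles}
2|\Pi|\le\kappa^2(1+\tau),\qquad1-\tau\le\Sigma\le(1+\tau)(1-\tau+\kappa^2\tau).
\end{equation}
It remains to show that (\ref{FF}) and (\ref{angles}) are incompatible.

\emph{Step 4: case (A).}
Here $\sigma\le0$ and $\ell<N+2m$, so
\[
\sqrt{F_1F_2}\le\ell+\frac\sigma\kappa\Sigma\le\ell+\sigma(1-\tau)<n-2+2m-\sigma\tau .
\]
Since $m-\sigma\tau\le m-\sigma=1$, we have $(2m-\sigma\tau)^2=4m(m-\sigma\tau)+\sigma^2\tau^2\le T^2$. This contradicts (\ref{FF}).

\emph{Step 5: case (B).}
Here $\sigma>0$, $\ell=N+2\ge4$ and $\kappa\ge\frac12$. Write $T=2+\sigma\tau+T_1$. Then $T_1\ge0$ and
\[
T_1(4+2\sigma\tau+T_1)=4\sigma(1-\tau),
\]
so $T_1\le\sigma(1-\tau)$. This gives $2\ell+2\sigma(1+\tau)+T_1\ge2(4+2\sigma\tau+T_1)$, and therefore
\[
(n-2+T)^2=\big(\ell+\sigma(1+\tau)+T_1\big)^2\ge\big(\ell+\sigma(1+\tau)\big)^2+8\sigma(1-\tau).
\]
On the other hand, by (\ref{angles}) and $\ell(1-\kappa)=2$,
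\begin{align*}
F_1F_2&=\ell^2+\frac{2\sigma\ell}\kappa\Sigma+\frac{4\sigma^2}{\kappa^2}\Pi^2\\
&\le\ell^2+2\sigma\ell(1+\tau)+4\sigma(1+\tau)\Big(\frac{1-\tau}\kappa-\tau\Big)+\sigma^2\kappa^2(1+\tau)^2 .
\end{align*}
Subtracting, and then maximizing the quadratic polynomial in $\tau$,
\begin{align*}
\frac{F_1F_2-(n-2+T)^2}{4\sigma}&\le\frac1\kappa-2+\tau-\Big(1+\frac1\kappa\Big)\tau^2-\frac\sigma4(1-\kappa^2)\\
&\le g(\kappa)-\frac\sigma4(1-\kappa^2),\qquad g(\kappa):=\frac1\kappa-2+\frac\kappa{4(1+\kappa)}.
\end{align*}
The function $g$ is decreasing on $[\frac12,1]$, with $g(\frac12)=\frac1{12}$ and $g(\frac7{13})<0$. If $N\ge\frac73$, then $\kappa\ge\frac7{13}$ and the last bound is negative.

If $2\le N<\frac73$, then $\sigma>\frac23$, because $N+\sigma=n-2$ is an integer larger than $2$. Also $1-\kappa^2>\frac12$. So $\frac\sigma4(1-\kappa^2)>\frac1{12}$, and the bound is again negative. In both cases (\ref{FF}) is contradicted.
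\end{proof}

\begin{proof}[Proof of Proposition \ref{key} when $p\le2$ or $p\le n-2$]
Fix $x_0,y_0$ with $v_1(x_0)v_2(y_0)>0$. Let $r<\min\{\frac18,|x_0|,|y_0|\}$ and $K=\{r\le|x|\le\frac12\}$. Whenever $v_1(x)v_2(y)>0$,
\begin{equation}\label{sep}
u(x)-u(y)=v_1(x)+v_2(y)+2L .
\end{equation}
So $\mathcal Q$ vanishes near the diagonal and is continuous on $K\times K$. It also vanishes if $|x|=\frac12$ or $|y|=\frac12$. By Lemma \ref{nomax}, its maximum over $K\times K$ is attained at a point with $|x|=r$ or $|y|=r$. The two cases are symmetric, and we assume $|x|=r$.

If $|y|\le2r$, then (\ref{sep}) and (\ref{grad}) give $v_1(x)+v_2(y)\le CM(r/2)|x-y|/r$. Since $k\le2m$,
\[
\mathcal Q(x,y)\le CM(r/2)^{2m}r^{2\ell-k}.
\]
If $|y|\ge2r$, then $|x-y|\ge|y|/2$, and (\ref{decay}) gives
\[
\mathcal Q(x,y)\le CM(r)^mr^\ell\,v_2(y)^m|y|^N\le CM(r)^{2m}r^{\ell+N}.
\]
Since $2\ell-k=\ell+N=2N+k$, we conclude that
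\[
c\le\mathcal Q(x_0,y_0)\le CM(r/2)^{2m}r^{2N+k},
\]
where $c$ and $C$ are independent of $k$. In case (B) we have $2N+k=2m\beta_*$. In case (A) we let $k\uparrow2m$ and reach the same exponent.
\end{proof}

\section{Growth of the two phases when $p>\max\{2,n-2\}$}\label{Sec4}

In this section $\sigma>0$ and $0<N<2$. We use the coordinates $x=e^{-t}\omega$, $\omega\in\mathbb S^{n-1}$, and write $D=(\partial_t,\nabla_\omega)$. Let $v$ be one of the two phases, and put
\[
w=v^m,\qquad z=(z_t,z_\omega)=\frac{Dw}w\quad\text{on }\{w>0\}.
\]
Define
\[
h(t)=\int w^2\,d\omega,\qquad E(t)=\int w^2|z|^\sigma z_t\,d\omega=m^m\int w\,|Dv|^\sigma\partial_tv\,d\omega,
\]
where all integrals are over $\{w(t,\cdot)>0\}$.

\begin{lem}\label{ODI}
The functions $h,E$ are locally Lipschitz, they vanish for $t\le\log2$, and almost everywhere
\begin{equation}\label{Eh}
h'=2\int w^2z_t\,d\omega,\qquad E'\ge NE+\int w^2|z|^p\,d\omega .
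\end{equation}
If $v\not\equiv0$, then $E>0$ and $h>0$ for all large $t$. For $r=e^{-t}\le\frac14$,
\begin{equation}\label{upper}
h\le CM(r/2)^{2m},\qquad E^2\le ChM(r/2)^{2m}.
\end{equation}
\end{lem}

\begin{proof}
In the new coordinates $|\nabla v|^\sigma\nabla v\cdot\nabla\varphi\,dx$ becomes $e^{-Nt}|Dv|^\sigma Dv\cdot D\varphi\,dt\,d\omega$, and $|Dv|^\sigma Dv=m^{-m}w|z|^\sigma z$. Test (\ref{general}) with $\varphi=e^{Nt}\chi(t)w$, where $\chi\in C_0^\infty(\R)$. This shows that the distribution $E'-NE-\int w^2|z|^pd\omega$ is a nonnegative locally bounded function, which comes from the term containing $V$. Note that $w^2|z|^p=m^pv^\sigma|Dv|^p$ is locally bounded and that $E$ is continuous. This proves (\ref{Eh}) and the Lipschitz property.

If $v\not\equiv0$, the last integral in (\ref{Eh}) is positive on some interval. Hence $E$, and with it $h$, is positive from then on. Finally, (\ref{upper}) follows from (\ref{grad}) and the Cauchy--Schwarz inequality.
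\end{proof}

From now on we assume that neither phase vanishes identically. Fix $t_0$ such that $E,h>0$ for $t\ge t_0$ for both phases. When $h(t)>0$, let $\langle\cdot\rangle$ denote the average with respect to the probability measure $w^2d\omega/h$, and set
\[
\rho=\langle|z|^p\rangle^{1/p},\qquad\xi=\langle z_t^2\rangle^{1/2},\qquad Y=\frac Eh=\langle|z|^\sigma z_t\rangle .
\]
Then (\ref{Eh}) gives
\begin{equation}\label{Eh2}
h'\le2\xi h,\qquad E'\ge(NY+\rho^p)h .
\end{equation}
H\"older's inequality gives $\xi\le\rho$ and
\begin{equation}\label{Holder}
Y\le\rho^\sigma\xi\quad\text{if }\sigma\le2,\qquad\qquad Y\le\rho^m(\xi/\rho)^{2/\sigma}\quad\text{if }\sigma\ge2 .
\end{equation}
For the first bound, use $2\sigma\le p$. For the second, use $|z|^\sigma|z_t|\le(|z|^p)^{1-1/\sigma}(z_t^2)^{1/\sigma}$.

For $t\ge t_0$, let $\alpha(t)$ be the minimum of $2$ and the number attached to $w(t,\cdot)$ in Theorem \ref{FHthm}. It is positive, since $w(t,\cdot)$ vanishes where the other phase is positive. Write $b=N+\alpha$. Since $\langle|z_\omega|^2\rangle\ge\alpha(\alpha+n-2)$ and $p>2$,
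\begin{equation}\label{gap}
\rho^2\ge\xi^2+\Lambda,\qquad\Lambda:=\alpha(b+\sigma).
\end{equation}

\begin{lem}\label{Lyap}
There is a positive, locally Lipschitz function $\Phi$ on $(t_0,\infty)$ such that $\Phi(t)\le CM(e^{-t}/2)^{2m}$ for large $t$ and
\[
(\log\Phi)'\ge2(N+\alpha)\quad\text{almost everywhere}.
\]
\end{lem}

\begin{proof}
\emph{Case 1: $\sigma\le2$.}
Take $\Phi=E-\frac12N^mh$. The upper bound follows from (\ref{upper}). Where $h>0$, (\ref{Eh2}) and (\ref{Holder}) give
\[
\Phi'-2N\Phi\ge h\big[(\rho^m-N^m)(\rho-N)+(N\rho^\sigma+N^m)(\rho-\xi)\big]\ge0 .
\]
For $t\ge t_0$ the bracket is positive, by (\ref{gap}). Where $h=0$ we have $\Phi=0$ and $\Phi'\ge0$ almost everywhere. Since $\Phi=0$ for $t\le\log2$, it follows that $\Phi>0$ for $t>t_0$.

Put $\mu=N+2\alpha$. For $t>t_0$ we have in the same way
\[
\Phi'-2b\Phi\ge hH,\qquad H:=\rho^\sigma(\rho^2-\mu\xi)+N^m(b-\xi).
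\]
We show that $H\ge0$. Let $\zeta=\xi-b$. By (\ref{gap}), $\rho^2-\mu\xi\ge\zeta^2+N\zeta+\alpha\sigma$. Hence
\begin{equation}\label{Hlow}
H\ge\rho^\sigma(\zeta^2+\varepsilon\zeta+\alpha\sigma),\qquad\varepsilon:=N\big(1-(N/\rho)^\sigma\big).
\end{equation}
If $\zeta\ge0$, then $\rho\ge N$, so $\varepsilon\ge0$ and $H\ge0$. Now let $\zeta<0$. If $\rho\le N$, then $\varepsilon\le0$ and $H\ge0$. If $\rho^2\ge\mu b$, both terms in the definition of $H$ are nonnegative.

In the remaining case $N<\rho<\sqrt{\mu b}\le N+\frac32\alpha$, so
\[
0<\varepsilon\le N\sigma\log(\rho/N)\le\tfrac32\sigma\alpha .
\]
Also $\varepsilon\le N<2$. Thus $\varepsilon^2\le3\sigma\alpha$, and the quadratic polynomial in (\ref{Hlow}) is nonnegative.

\emph{Case 2: $\sigma>2$.}
Let $Y_0=(N+1)^m$ and take
\[
\Phi=h\min\big\{(Y/Y_0)^2,\,(Y/Y_0)^{3/2}\big\}.
\]
Then $\Phi\le E^2/h$, so the upper bound follows from (\ref{upper}). Put $Z=\rho^p/Y$. By (\ref{Eh2}), almost everywhere
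\[
(\log\Phi)'\ge
\begin{cases}
2N+2(Z-\xi)&\text{on }\{Y\le Y_0\},\\
\frac32N+\frac12(3Z-2\xi)&\text{on }\{Y>Y_0\}.
\end{cases}
\]
Here we used that $Y'=0$ almost everywhere on $\{Y=Y_0\}$. By (\ref{Holder}) and (\ref{gap}),
\begin{equation}\label{Zxi}
Z\ge\rho\Big(1-\frac\Lambda{\rho^2}\Big)^{-1/\sigma}\ge\rho+\frac\Lambda{\sigma\rho},\qquad\xi\le\rho-\frac\Lambda{2\rho}.
\end{equation}

Suppose that $Y\le Y_0$. We need $Z-\xi\ge\alpha$. By (\ref{Zxi}), the Cauchy--Schwarz inequality and $b\le4$,
\[
Z-\xi\ge\frac\alpha{2\rho}(b+\sigma)\Big(1+\frac2\sigma\Big)\ge\frac\alpha{2\rho}(\sqrt b+\sqrt2)^2\ge\frac{\alpha(b+1)}\rho .
\]
This suffices if $\rho\le b+1$. If $\rho>b+1$, then
\[
Z\ge\frac{\rho^p}{(N+1)^m}\ge\frac{\rho^2}{N+1}\ge\rho+(\rho-N-1)\ge\xi+\alpha .
\]

Suppose that $Y>Y_0$. We need $3Z-2\xi\ge N+4\alpha$. Since $Y\le\rho^m$, we have $\rho>N+1$. By (\ref{Zxi}),
\[
3Z-2\xi\ge\rho+\frac\alpha\rho(b+\sigma)\Big(1+\frac3\sigma\Big)\ge\max\big\{N+1,\ 2\sqrt{\alpha b}+2\sqrt{3\alpha}\big\}.
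\]
The first entry suffices if $\alpha\le\frac14$. For $\alpha\ge\frac14$, observe that
\[
2\sqrt{\alpha(N+\alpha)}+2\sqrt{3\alpha}-N-4\alpha
\]
is concave in $(\alpha,N)$ on $[\frac14,2]\times[0,2]$. Its values at the four corners are
\[
\sqrt3-\tfrac12,\qquad\sqrt3-\tfrac32,\qquad2\sqrt6-4,\qquad4\sqrt2+2\sqrt6-10,
\]
all positive. So it is positive on the whole rectangle.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} when $p>\max\{2,n-2\}$]
Let $\Phi_i$ and $\alpha_i$ correspond to $v_i$. Truncating at $2$ preserves the inequality $\alpha_1+\alpha_2\ge2$ of Theorem \ref{FHthm}. By Lemma \ref{Lyap}, $(\log\Phi_1\Phi_2)'\ge4(N+1)=4m\beta_*$. Hence, for small $r=e^{-t}$,
\[
cr^{-4m\beta_*}\le\Phi_1(t)\Phi_2(t)\le CM(r/2)^{4m}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{veryweak}}\label{Sec5}

\begin{proof}[Proof of Theorem \ref{main}]
The three alternatives exclude each other. If one of the phases vanishes identically, then $u$ is bounded on one side near $0$, and Theorem \ref{Serrin} gives Item 1 or Item 2.

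Otherwise, Proposition \ref{key} and Lemma \ref{basic} give
\begin{equation}\label{oneside}
\max\{\bar v_1(r),\bar v_2(r)\}\ge M(r)-L\ge cr^{-\beta_*}
\end{equation}
for small $r$, and both $\bar v_i(r)$ are positive. The function $U=u+L+\bar v_2(r)$ is nonnegative and $p$-harmonic in $\{r<|x|<\frac12\}$. On $\partial B(0,2r)$ its maximum is at least $\bar v_1(2r)$, and its minimum is $\bar v_2(r)-\bar v_2(2r)$. Harnack's inequality on this sphere gives $\bar v_1(2r)\le C\bar v_2(r)$.

Since also $\bar v_2(2r)\le\bar v_2(r)$, applying (\ref{oneside}) at radius $2r$ yields $\bar v_2(r)\ge cr^{-\beta_*}$. The same argument applies to $v_1$. This is Item 3.
\end{proof}

For the last part of Theorem \ref{veryweak} we need the dipole. By \cite[Theorem 1.2]{LMTW} (see also \cite{PV}), there are $\beta_1>0$ and a positive $p$-harmonic function
\[
\mathcal D(x)=|x|^{-\beta_1}f(\theta)\quad\text{in }\{x_n>0\},
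\]
where $\theta$ is the angle between $x$ and $e_n$, $f\in C^2[0,\frac\pi2]$, $f(\frac\pi2)=0$ and $f'(\frac\pi2)<0$. Its odd extension is $p$-harmonic in $\R^n\backslash\{0\}$, and satisfies Item 3 of Theorem \ref{main}.

\begin{lem}\label{dipole}
If $1<p<2$, then $\beta_1<\frac{n-p+1}{p-1}$.
\end{lem}

\begin{proof}
Let $m<j\le1$, $\ell=N+2j$ and $\phi=j\log x_n-\ell\log|x|$ in $\{x_n>0\}$. Write $s=x_n/|x|$ and $\nu=\nabla\phi/|\nabla\phi|$. Then
\[
\Gamma:=|x|^2|\nabla\phi|^2=\frac{j^2}{s^2}+\ell N,\qquad|\nu\wedge e_n|^2=\frac{\ell^2(1-s^2)}\Gamma,\qquad|\nu\wedge\hat x|^2=\frac{j^2(1-s^2)}{s^2\Gamma}.
\]
Using (\ref{trace}) and $\sigma<0$,
\begin{align*}
|x|^2\big(\tr(a(\nu)D^2\phi)+|\nabla\phi|^2\big)&=\frac j{s^2}\Big(j-m+\sigma\frac{\ell N(1-s^2)}\Gamma\Big)\\
&\ge\frac j{s^2}\Big(j-m+\sigma\frac{\ell N}{j^2+\ell N}\Big).
\end{align*}
The last bracket is positive for $j=1$, since $1-m=-\sigma$. So it is positive for some $j<1$, which we fix.

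By (\ref{logform}), $\psi=e^{\phi/m}$ is a subsolution. It is homogeneous of degree $-(N+j)/m$ and vanishes on $\{x_n=0\}\backslash\{0\}$. On the unit half-sphere, $\psi=s^{j/m}\le s\le C\mathcal D$. Both functions tend to $0$ at infinity, so comparison gives $\psi\le C\mathcal D$ for $|x|\ge1$. Hence $\beta_1\le(N+j)/m<(N+1)/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{veryweak}]
For Item 1, let $A_r=\{r/2<|x|<2r\}$ and let $u_r$ be the mean of $u$ over $A_r$. Local boundedness and the Poincar\'e inequality give
\[
\bar u(r)-\underline u(r)\le Cr^{-n/s}\|u-u_r\|_{L^s(A_r)}\le Cr^{1-n/s}\|\nabla u\|_{L^s(A_r)}=o(r^{1-n/s}).
\]
If $p\ge2$, then $\frac ns-1=\beta_*$. If $p\le2$, then $\frac ns-1=n-1\le\beta_*$. So Item 3 of Theorem \ref{main} cannot occur.

For Item 2, suppose that $u$ is $p$-harmonic in a punctured neighborhood of $x_0\in\Omega$. By Item 1 and Theorem \ref{Serrin}, either $x_0$ is removable or $\Delta_pu$ is a nonzero multiple of $\delta_{x_0}$ near $x_0$. The equation excludes the second possibility. Finally, a nonempty relatively closed subset of $\Omega$ without isolated points is uncountable.

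For Item 3, take $u=\mathcal D$. Then $|\nabla\mathcal D|^{p-1}\le C|x|^{-m(\beta_1+1)}$, and $m(\beta_1+1)<N+1+m=n$ by Lemma \ref{dipole}.
\end{proof}

\section{Proof of Theorem \ref{absorption}}\label{Sec6}

\begin{proof}[Proof of Theorem \ref{absorption}]
Every solution of (\ref{abs}) satisfies the Keller--Osserman estimate
\[
|u(x)|\le C|x|^{-\delta},\qquad0<|x|\le\tfrac12
\]
(see \cite{VV,FV}). Hence $u$ solves (\ref{general}) with $V=|u|^{q-m}\le C|x|^{-p}$. The assumption $q>q_1$ means that $\delta<\beta_*$. By Proposition \ref{key}, one of the phases vanishes identically. Replacing $u$ by $-u$ if necessary, we assume $v_2\equiv0$, that is, $u\ge-L$ in $B(0,\frac12)\backslash\{0\}$.

If also $v_1\equiv0$, then $u$ is bounded near $0$, and the singularity is removable by \cite[Theorem 10]{Serrin64}.

Otherwise $\bar u(r)\to\infty$ as $r\to0$, by Lemma \ref{basic}. The function $U=u+2L$ is positive and satisfies $|u|\le U$, so
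\[
|\Delta_pU|\le C|x|^{-p}U^{p-1}.
\]
This inequality is invariant under scaling. Harnack's inequality therefore gives $\bar U(r)\le C\underline U(r)$ for small $r$, and $u(x)\to+\infty$ as $x\to0$.

In particular, $u$ is a positive solution in a smaller punctured ball, with a nonremovable singularity. For such solutions and $p-1<q<\frac{n(p-1)}{n-p}$, the theorem of Friedman and V\'eron \cite{FV} states that either $u/G_p$ has a finite positive limit at $0$, or $|x|^\delta u$ tends to the positive constant in Item 3. Since $\delta>\beta_0$, the three alternatives exclude each other.
\end{proof}

\end{document}
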